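# STRONG WW SCATTERING PHYSICS: A MODEL-INDEPENDENT LOWER BOUND ON THE SIGNAL AT HADRON AND LEPTON COLLIDERS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Estimates of the strong $WW$ scattering signal rest on benchmark models. We derive a lower bound valid for every Goldstone-boson amplitude that obeys the low-energy theorem, crossing, analyticity and unitarity, at energies below the threshold for states of spin two or higher. Scalars and vectors may have any masses, widths and decay modes. The bound follows from a complementarity inequality between the elastic and inclusive rates. At tree level below the first resonance, with a reduced or absent $hWW$ coupling, no completion can lower the elastic $W_L^+W_L^-$ cross section below $169/172$ of its low-energy-theorem value. This constant is optimal to within $10^{-4}$. For an enhanced coupling, a similar bound holds for $W_L^+W_L^+$ up to half the threshold energy. We convert these results into minimal collider rates.

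## 1. Introduction

Whether the 125 GeV Higgs boson fully unitarizes longitudinal $W$ scattering is still an open question. If its coupling to $W$ pairs is $\kappa_W$ times the Standard Model (SM) value, the low-energy theorem (LET) gives amplitudes that grow as $\xi s/v^2$, with $\xi=1-\kappa_W^2$ [1,2]. New physics must stop this growth. A collider program needs to know how small the resulting signal can be.

Han [3] compared the LHC, a linear collider and a muon collider for $\xi=1$. He used scalar, vector and K-matrix models [4] and found an observable signal for each. Such studies rely on the complementarity of resonant and non-resonant channels, which Chanowitz and Kilgore exhibited in a vector model [5]. Other models show that inelastic channels can deplete the elastic signal [6]. The recent no-lose analysis of Englert, Naskar, Pilkington and Spannowsky [7] treats small $\xi$, assuming that one scalar or one vector triplet saturates the unitarity sum rules.

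The model-independent results address different quantities. The forward sum rule [8] relates $\xi$ to a difference of cross sections integrated to infinite energy, plus a term at infinity, so it guarantees no rate at finite energy. Positivity bounds [9,10] constrain coefficients of the derivative expansion. Closest in spirit to our work is the observation of Gu, Wang and Zhang that dimension-eight operators can only increase $\sigma(e^+e^-\to\gamma\gamma)$ [11]. We know of no earlier model-independent lower bound on the $WW$ scattering rate at finite energy.

We first derive such a bound, to all orders in the derivative expansion and with resonances allowed within reach. We then apply it to the three types of collider. The tools are dispersion relations of Roy's type [12], averaged over energy and combined with unitarity, as in dual bounds on pion amplitudes [13].

## 2. The Symmetry-Breaking Sector Without a Model

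### 2.1. Assumptions

As in [3], we replace $W_L$ by a massless Goldstone boson and neglect the gauge couplings in the amplitude. We also neglect $m_h^2/v^2$. Define

$$c=\frac{\xi}{v^2},\qquad x=-\frac us=\frac{1+\cos\theta}{2},\qquad y=-\frac ts=1-x .$$

Let $T=16\pi\sum_l(2l+1)a_lP_l(\cos\theta)$ be the elastic $W^+W^-$ amplitude. Then

$$\sigma_{\rm el}=\frac1{16\pi s}\int_0^1|T|^2dx,\qquad {\rm Im}\,T=s\sum_l\sigma_lP_l(\cos\theta),$$

where $\sigma=\sum_l\sigma_l$ is the cross section for $W_L^+W_L^-\to$ anything. A tilde denotes the same quantities for $W^+W^+$. In that channel $l$ is even and $16\pi$ becomes $32\pi$.

We assume the following for some scale $M$.

**(i) Crossing and analyticity.** $T(s,t,u)=T(t,s,u)$ and $\tilde T(s,t,u)=T(u,t,s)$. At fixed $t$ or fixed $u$ in $(-M^2,0]$, $T$ is analytic apart from the unitarity cuts, its discontinuities are given by the partial-wave series, and $T/s^2\to0$ at infinity.

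**(ii) Positivity.** $\sigma_l\ge0$ and $\tilde\sigma_l\ge0$.

**(iii) Low-energy theorem.** On the lines $t=0$ and $u=0$, $T=-cu+o(s)$ as $s\to0$ along the imaginary axis. The integral $\int(\sigma+\tilde\sigma)\,ds/s$ converges at $s=0$.

**(iv) Higher-spin threshold.** $\sigma_l=\tilde\sigma_l=0$ for $l\ge2$ and $s<M^2$.

**(v) Unitarity.** ${\rm Im}\,a_l\ge|a_l|^2$ for $l\le1$ and $s<M^2$, in both channels.

Assumption (v) is used only in Theorem 3. Assumption (iv) is an idealization, familiar from pion scattering, where the neglected absorptive parts first appear at order $p^8$ [14]. We show below how to restore the leading one. The S and P waves may be arbitrarily strong and inelastic, and above $M$ all spins are allowed. Custodial symmetry is needed only to identify $c$ with $(1-\kappa_W^2)/v^2$.

We measure rates by

$$N(E)=\int_0^{E^2}\frac{ds}{s}\,\sigma(s),$$

and define $N_{\rm el}$, $\tilde N$ and $\tilde N_{\rm el}$ in the same way. We also write $dN_l=\sigma_l(m^2)\,dm^2/m^2$.

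### 2.2. Parameterization by Cross Sections

Put $r=s/m^2$. For physical angles and $s<M^2$, assumptions (i)–(iv) give

$$\frac Ts=cx+\frac1\pi\sum_l\int dN_l\,k_l+\frac1\pi\int d\tilde N\,\tilde k,\tag{1}$$

$$\frac{\tilde T}s=-c+\frac1\pi\sum_l\int dN_l\,j_l+\frac1\pi\sum_l\int d\tilde N_l\,\tilde j_l .\tag{2}$$

The kernels are

$$k_l=\frac r{1-rx}\left[x^2+y\left(\frac1{1-r}+\frac1{1+ry}\right)P_l(2rx-1)\right],\qquad \tilde k=\frac{rx^2}{1+rx},\tag{3}$$

$$j_l=r\left[\frac y{1+ry}-\frac{2(-1)^lxy}{1-r^2y^2}+\frac{xP_l(1-2ry)}{(1-ry)(1+rx)}\right],\qquad \tilde j_l=\frac r{1-ry}\left[y+\frac{xP_l(1-2ry)}{1-r}\right].\tag{4}$$

For the lowest spins they reduce to the usual exchange amplitudes:

$$sk_0=\frac{s^2}{m^2-s}+\frac{t^2}{m^2-t},\qquad sk_1=\frac{s(t-u)}{m^2-s}+\frac{t(s-u)}{m^2-t},\qquad s\tilde k=\frac{u^2}{m^2-u}.\tag{5}$$

Exchanging $s$ and $u$ on the right-hand sides of (5) gives $sj_0$, $sj_1$ and $s\tilde j_0$.

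To derive (1) and (2), suppose first that all absorptive parts vanish below $M^2$. The forward amplitude $F(z)=T(z,0,-z)$ and the backward amplitude $G(z)=T(z,-z,0)$, which is even, obey

$$F(z)=cz+\frac{z^2}\pi\int\left[\frac{dN}{m^2-z}+\frac{d\tilde N}{m^2+z}\right],\qquad G(z)=\frac{z^2}\pi\sum_l(-1)^l\int\frac{2m^2\,dN_l}{m^4-z^2}.$$

At fixed $u$, subtract at $s=0$ and at $t=0$. The amplitude equals $F(-u)$ at both points, so

$$T=F(-u)-\frac{st}\pi\sum_l\int\frac{m^2dN_l}{m^2+u}\,P_l\!\left(-1-\frac{2u}{m^2}\right)\left[\frac1{m^2-s}+\frac1{m^2-t}\right].$$

At fixed $t$, subtraction at $u=0$ and at $s=0$ gives

$$\tilde T=-\frac stF(t)-\frac utG(t)-\frac{su}\pi\sum_l\int\frac{m^2P_l(1+2t/m^2)}{m^2+t}\left[\frac{d\tilde N_l}{m^2-s}+\frac{dN_l}{m^2-u}\right].$$

Inserting $F$ and $G$ yields (1) and (2). All Legendre arguments lie in $[-1,1]$, so these expressions converge absolutely whenever the forward relation does.

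In the general case, subtract from $T$ the exchanges (5), integrated over $m<M$ with weights $dN_0/\pi$, $dN_1/\pi$ and $d\tilde N/\pi$. The subtracted function is crossing symmetric and grows at most linearly. It is $o(s)$ at the origin by dominated convergence. By (iv) it carries the whole absorptive part below $M^2$. The previous argument then applies to the remainder, which proves (1) and (2).

### 2.3. Can New States Cancel the Signal?

The kernels are not positive at every angle, so we average over angles. Write $\langle f\rangle=\int_0^1wf\,dx\big/\int_0^1w\,dx$. For a given $E\le M$, call the weight $w$ *admissible* in either of two cases:

- **(a)** $w=8x-1=3+4\cos\theta$, which selects the combination $3a_0+4a_1$;
- **(b)** $E<M$, $w\ge0$, and $\langle x^2\rangle\ge K\langle y\rangle$, where $K=1+M^2/(M^2-E^2)$.

Also define

$$\gamma=1+\max_{z>0}\frac{\ln z}{1+z}=1.278\ldots$$

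**Theorem 1.** *Assume (i)–(iv). For $E\le M$ and every admissible weight,*

$$\frac1{E^2}\int_0^{E^2}\frac{ds}s\,\langle{\rm Re}\,T\rangle\ \ge\ \langle x\rangle\left[c-\frac3\pi N(E)\right].\tag{6}$$

*For $E\le M/2$,*

$$\frac1{E^2}\int_0^{E^2}\frac{ds}s\int_0^1dx\,{\rm Re}\,\tilde T\ \ge\ -c-\frac\gamma\pi\tilde N(E).\tag{7}$$

*If $N(E)=0$, then (6) holds at each $s<E^2$ without the energy average. The same is true of (7) if $\tilde N(E)=0$.*

*Proof.* We use one elementary rule.

> **(R)** Suppose $p(x)$ changes sign at most once, from negative to positive, and $\int p\ge0$. Then $\int pq\ge0$ for every non-negative, non-decreasing $q$.

Indeed, $\int pq\ge q(x_0)\int p$, where $x_0$ is the point of sign change.

For weight (a) the required moments are

$$\int_0^1w\,\{1,\ x,\ y^2,\ y^3,\ xy,\ x^2-2y,\ w\}\,dx=\left\{3,\ \tfrac{13}6,\ \tfrac13,\ \tfrac3{20},\ \tfrac12,\ 0,\ \tfrac{43}3\right\}.\tag{8}$$

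Every admissible weight has $\langle x^2-2y\rangle\ge0$ and $\frac23\le\langle x\rangle\le1$. In case (b) this follows from $\langle x\rangle\ge\langle x^2\rangle\ge2\langle y\rangle$. Moreover, for all $r>0$ the four functions

$$\tilde k,\qquad \frac{y^2}{1+ry},\qquad \frac{y^2(1+x)}{1+ry},\qquad \frac{1+x}{1+ry}-\frac{1+x}{1+r}\tag{9}$$

have non-negative averages. This is immediate in case (b). In case (a), apply (R) with $p=w$, $wy^2$, $wy^2(2-y)$ and $w$, respectively. In particular, the last term of (1) can be dropped from a lower bound.

*States with $m>E$.* Here $r<1$. Write

$$k_0=\frac r{1-r}+\frac{ry^2}{1+ry},\qquad k_1=r(x^2-2y)+r^2\left[\frac{2x-1}{1-r}+\frac{y^2(1+x)}{1+ry}\right].\tag{10}$$

Every term has a non-negative average.

For $l\ge2$, assumption (iv) gives $r<E^2/M^2$. In case (b), $|P_l|\le1$ implies $k_l\ge r(x^2-Ky)/(1-rx)$. Rule (R) with $p=w(x^2-Ky)$ then gives $\langle k_l\rangle\ge0$. In case (a), Appendix A proves $\langle k_l\rangle\ge0$ for all $l\ge2$ and all $r<1$.

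*States with $m<E$.* Only $l=0,1$ occur. Put $\Lambda=E^2/m^2>1$, and let a bar denote the principal-value average over $0<r<\Lambda$. By (9) and (10),

$$\overline{\langle k_0\rangle}\ge-1-\frac{\ln(\Lambda-1)}\Lambda\ge-\gamma\ge-3\langle x\rangle .$$

For the vector, use the form

$$k_1=-3x+\frac{2x-1}{1-r}+\frac{1+x}{1+ry}.\tag{11}$$

The last entry of (9), together with $\langle1+x\rangle\ge\langle2x-1\rangle\ge0$, gives

$$\overline{\langle k_1\rangle}\ge-3\langle x\rangle+\frac{\langle2x-1\rangle}\Lambda\ln\frac{\Lambda+1}{\Lambda-1}\ge-3\langle x\rangle .$$

Inserting these bounds into (1) proves (6). If $N(E)=0$, no energy average was needed.

For (7), the crossed forms of (5) show that $j_0,j_1\ge0$ for all $r$, and that $\tilde j_0=r/(1-r)$. The latter is positive for $m>E$, and its energy average is at least $-\gamma$ for $m<E$. For $l\ge2$ we have $r\le\frac14$, and Appendix B shows that $\int j_l\,dx\ge0$ and $\int\tilde j_l\,dx\ge0$. ∎

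Both constants are optimal, because the LET term plus any one exchange (5) satisfies (i)–(iv). By (11), a narrow vector saturates (6) as $m/E\to0$. The factor 3 is the one familiar from vector-exchange sum rules [15]. A doubly charged scalar with $E^2/m^2\simeq4.59$ saturates (7).

A D-wave absorptive part below $E$ can also be included. The function $sk_2$ has poles only at $s=m^2$ and $t=m^2$, so the subtraction argument for (1) still applies. For weight (a), Appendix A gives $\langle k_2\rangle\ge-10r/3$ for all $r>0$. Hence (6) remains true after the replacement

$$N\to N+\frac{10}{13}E^2\int_0^{E^2}\sigma_2\,\frac{ds}{s^2}.$$

### 2.4. Complementarity and the Minimal Signal

The sign of $\xi$ selects the channel. From now on $N$, $N_{\rm el}$ and $\sigma$ refer to that channel, with the following constants.

| | Channel | Range | $\sigma_{\rm LET}(s)$ | $N_*$ | $\eta$ |
|---|---|---|---|---|---|
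| $\xi>0$ | $W^+W^-$ | $E\le M$ | $c^2s/48\pi$ | $\pi c/3$ | $169/172$ |
| $\xi<0$ | $W^+W^+$ | $E\le M/2$ | $c^2s/32\pi$ | $-\pi c/\gamma$ | $1$ |

Here $\sigma_{\rm LET}$ is the elastic cross section of the LET amplitude. Its integrated rate is $N_{\rm LET}(E)=\sigma_{\rm LET}(E^2)$.

**Theorem 2 (complementarity).** *Under (i)–(iv), for every $E$ in the stated range,*

$$\boxed{\ \sqrt{\frac{N_{\rm el}(E)}{\eta\,N_{\rm LET}(E)}}+\frac{N(E)}{N_*}\ \ge\ 1\ }\tag{12}$$

*This holds even if only the S and P waves are counted in $N_{\rm el}$. If there is no absorptive part below $E$, as at tree level below the first resonance, then*

$$\sigma_{\rm el}(s)\ge\eta\,\sigma_{\rm LET}(s)\qquad\text{for every } s<E^2.\tag{13}$$

*Proof.* Let $\xi>0$ and $w=8x-1$. This weight is orthogonal to all $P_l$ with $l\ge2$, so $T$ may be replaced by its S- and P-wave part. The Cauchy–Schwarz inequality gives

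$$\left(\int_0^{E^2}\frac{ds}s\int_0^1w\,{\rm Re}\,T\,dx\right)^2\le16\pi E^2N_{\rm el}\int_0^1w^2dx .$$

Together with (6), this is (12) with

$$\eta=\frac{3\left(\int wx\right)^2}{\int w^2}=\frac{169}{172}.$$

For $\xi<0$, use (7) and $w=1$. The same argument at fixed $s$ gives (13). ∎

Thus the elastic signal can fall below $\eta N_{\rm LET}$ only at the price of an inclusive rate that is *linear* in $\xi$. For small $\xi E^2/(4\pi v)^2$, that rate is much larger than the one removed.

Unitarity now turns (12) into a bound on $N$ alone. Define

$$\epsilon(s)=\frac{\eta\,\sigma_{\rm LET}(s)}{N_*},\qquad \rho=\sqrt{1+4\epsilon},\qquad \chi(\epsilon)=\frac4{\rho(1+\rho)^2}.$$

For $\xi>0$, $\epsilon=\eta\,\xi s/(4\pi v)^2$. For $\xi<0$, $\epsilon=\frac\gamma2|\xi|s/(4\pi v)^2$.

**Theorem 3 (minimal signal).** *Assume (i)–(v), with $E$ in the stated range. For every non-negative, non-increasing function $L(s)$,*

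$$\int_0^{E^2}\frac{ds}s\,L\,\sigma\ \ge\ \int_0^{E^2}\frac{ds}s\,L\,\sigma_{\min},\qquad \sigma_{\min}(s)=\eta\,\chi(\epsilon(s))\,\sigma_{\rm LET}(s).\tag{14}$$

*Proof.* By (v), $N$ is at least the S- and P-wave part of $N_{\rm el}$. With $n=N/N_*$, Eq. (12) becomes $\sqrt{n/\epsilon}+n\ge1$. Solving,

$$n\ge\frac{\rho-1}{\rho+1}=\int_0^\epsilon\chi(\epsilon')\,d\epsilon' .\tag{15}$$

This is (14) for a step function $L$ ending at any energy up to $E$. Every allowed $L$ is a positive superposition of such steps. ∎

Three examples show how much room these bounds leave.

- **The constant in (13).** A very heavy vector gives $T=cs[x+\lambda(x^2-2y)]$, with any $\lambda\ge0$. At $\lambda=3/43$ its S- and P-wave part is $\frac{13}{86}cs(8x-1)$, so $169/172$ is exactly optimal for these waves. At $\lambda=5/72$ the full cross section is $\frac{283}{288}\sigma_{\rm LET}$. The best constant for the full cross section therefore lies between $0.98255$ and $0.98264$.

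- **The choice of channel.** Let the same vector be an isotriplet. The amplitudes for $W^+W^-\to ZZ$ and $W^+W^+\to W^+W^+$ are then $\pm cs[1-\lambda(1+2xy)]$. At $\lambda=20/27$ both cross sections fall to $1/81$ of their LET values. These are the preferred non-resonant channels in [3], and for $\xi>0$ they obey no bound comparable to (13).

- **Theorem 3 at small $\epsilon$.** In (1) and (2), take $\sigma_0$, $\sigma_1$ and $\tilde\sigma_0$ to be $1+\delta$ times their elastic LET values for $s<2M^2$, with no other absorptive part. The corrections to $T/s$ and $\tilde T/s$ are uniformly $O(c^2M^2)$ below $M^2$. For any $\delta>0$, (v) therefore holds once $|c|M^2$ is small, and $N=(1+\delta)N_{\rm LET}$. In this limit (14) cannot be improved by more than the factor $1/\eta$.

## 3. Minimal Signals at Colliders

In the effective-$W$ approximation [16], the fusion cross section with $M_{WW}<E$ is $\Sigma=\int_0^{E^2}L\sigma\,ds/s$. For two unpolarized fermions colliding at energy $\sqrt S$,

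$$L(s)=\left(\frac{g^2}{16\pi^2}\right)^2\ell(s/S),\qquad \ell(\tau)=(1+\tau)\ln\frac1\tau-2(1-\tau),\tag{16}$$

with $\ell=0$ for $\tau>1$. Since $\ell'=\ln(1/\tau)+1-1/\tau\le0$, Theorem 3 applies.

The numbers below are evaluations of closed formulas, with $v=246.2$ GeV and $m_W=80.4$ GeV. They are inclusive signal rates before decays, cuts and backgrounds. They inherit the errors of the Goldstone and effective-$W$ approximations, which are large at low $M_{WW}$. The value $\xi=1$ is included only for comparison with [3].

### 3.1. Hadron Colliders

With quark densities taken at a fixed scale, the hadronic luminosity is a positive superposition of the functions (16). It is therefore non-increasing. Since $\chi$ also decreases, Chebyshev's integral inequality and (15) give

$$\frac\Sigma{\Sigma_{\rm LET}}\ge\frac{4\eta}{\left(1+\sqrt{1+4\epsilon(E^2)}\right)^2}.\tag{17}$$

**Table 1.** The lower bound (17), rounded down.

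| | $E=1$ TeV | $E=2$ TeV | $E=3$ TeV |
|---|---|---|---|
| $\xi=1$ | 0.82 | 0.57 | 0.39 |
| $\xi=0.1$ | 0.96 | 0.90 | 0.83 |
| $\xi=-0.1$ | 0.98 | 0.94 | 0.89 |

Two features are useful in practice.

- The bound depends on neither the beam energy nor the parton densities. It applies equally to the LHC and to a 100 TeV machine.
- For $|\xi|\le0.1$, the inclusive rate below 3 TeV is at least 83% of the elastic LET rate, whatever scalars and vectors are present.

### 3.2. Linear Colliders

For lepton beams the luminosity is known explicitly. The function $\chi(\epsilon)$ is convex, so Jensen's inequality gives

$$\Sigma\ge\eta\,\chi(\epsilon(\bar s))\,\Sigma_{\rm LET},\qquad \bar s=\frac{\int_0^{E^2}sL\,ds}{\int_0^{E^2}L\,ds}.\tag{18}$$

Take $E=\sqrt S/2$. Then $\int_0^{1/4}\ell\,d\tau=0.2180$ and $\bar s=0.0726\,S$. For $W^+W^-$ this gives

$$\Sigma_{\rm LET}=1.118\ {\rm fb}\times\xi^2\,\frac{S}{{\rm TeV}^2}.$$

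For like-sign beams the value is $3/2$ times larger. The first two rows of Table 2 show that the bound retains more than 90% of the LET rate at a linear collider.

**Table 2.** Events with $M_{WW}<\sqrt S/2$, rounded down to two figures. We assume $M\ge\sqrt S/2$, and $M\ge\sqrt S$ in the last row.

| Beams | $\sqrt S$ (TeV) | Luminosity (ab$^{-1}$) | $\xi$ | Elastic LET | Inclusive minimum |
|---|---|---|---|---|---|
| $e^+e^-$ | 1.5 | 0.2 | 1 | 500 | 460 |
| $e^+e^-$ | 3 | 5 | 0.1 | 500 | 480 |
| $\mu^+\mu^-$ | 4 | 0.2 | 1 | 3500 | 2300 |
| $\mu^+\mu^-$ | 10 | 10 | 0.1 | 11000 | 8400 |
| $\mu^+\mu^-$ | 10 | 10 | 0.02 | 440 | 410 |
| $\mu^+\mu^+$ | 10 | 10 | $-0.02$ | 670 | 640 |

### 3.3. Muon Colliders

At 10 TeV, a one percent shift of $\kappa_W$ in either direction implies several hundred events, given beams of the appropriate charges. The theorems also cover three features of a more realistic analysis.

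- **Angular cuts.** Let $\xi>0$ and $E\le M/2$, so that $K\le7/3$, and impose $|\cos\theta|<0.8$. Choose $w=x-0.46$ on $0.46<x<0.9$ and zero elsewhere. It is admissible, because $\langle x^2\rangle=0.578$ exceeds $\frac73\langle y\rangle=0.576$. It has $(\int wx)^2/\int w^2=0.1873$, while $\int_{0.1}^{0.9}x^2dx=0.2427$. Hence (12) and (13) hold with $\eta=0.77$ when the full elastic rate and the LET rate are both restricted to the acceptance.

- **Mass cuts.** Apply (14) to $\min\{L(s),L(s_0)\}$. The bound then holds above $s_0$ after subtracting $L(s_0)\int_0^{s_0}(\sigma-\sigma_{\min})\,ds/s$. A deficit above the cut requires an excess below it.

- **Interference with the SM.** Let $\xi>0$ and work at tree level below the first resonance. A point weight in case (b) gives $T\ge T_{\rm LET}>0$ wherever $x^2\ge Ky$. For $E\le M/2$ this includes all $\cos\theta\ge0.52$. The leading terms neglected in Section 2.1 are
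$$T_0=\frac2{v^2}\left[m_Z^2\left(\frac1y-x\right)-\kappa_W^2m_h^2\right],$$
which is positive in this cone. Thus $|T_0+T|^2\ge|T_0+T_{\rm LET}|^2$ there, apart from gauge corrections to the new-physics amplitude itself.

## 4. Summary

We have replaced the benchmark models of strong $WW$ scattering by bounds valid for all amplitudes satisfying the assumptions of Section 2.1. The results are as follows.

1. The elastic and inclusive rates obey the complementarity inequality (12), for any spectrum of scalars and vectors.

2. At tree level below the first resonance, the elastic $W^+W^-$ cross section is at least $169/172$ of its LET value when $\kappa_W^2<1$. When $\kappa_W^2>1$, the elastic $W^+W^+$ cross section is at least its LET value for $\sqrt s\le M/2$.

3. The single function $\sigma_{\min}$ in (14) bounds the inclusive fusion rate at hadron, linear and muon colliders.

These are bounds on signal rates. A discovery significance also depends on backgrounds and on whether the inelastic final states can be detected, which we have not studied.

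## Appendix A. Higher Spins in $W^+W^-$ Scattering

We use a classical fact [17]. Normalize the ultraspherical polynomials of a fixed positive index to equal 1 at $z=1$. They are bounded by 1 in modulus on $[-1,1]$, and the largest modulus of their critical values decreases with the degree. Evaluating the lowest cases gives these bounds.

| Polynomial | Lowest case | Modulus of critical values |
|---|---|---|
| $P_l$, $l\ge2$ | $(3z^2-1)/2$ | $\le1/2$ |
| $P_l'/P_l'(1)$, $l\ge4$ | $(7z^3-3z)/4$ | $\le1/(2\sqrt7)<0.19$ |
| $P_l''/P_l''(1)$, $l\ge4$ | $(7z^2-1)/6$ | $\le1/6$ |
| $P_l''/P_l''(1)$, $l\ge5$ | $(3z^3-z)/2$ | $\le1/9$ |

Let $w=8x-1$ and $\phi_l=r^{-1}\int_0^1wk_l\,dx$. We prove that $\phi_l\ge0$ for $l\ge2$ and $0<r<1$.

Put $\alpha=1/(1-rx)$ and $\beta=1/(1+ry)$. Then $\phi_l=A+B_l$, where

$$A=\int_0^1wx^2\alpha\,dx,\qquad B_l=\int_0^1f\,P_l(2rx-1)\,dx,$$

$$f=wD,\qquad D=y\alpha\left(\frac1{1-r}+\beta\right)=\frac1{r^2}\left(\frac r{1-r}+\beta-\alpha\right).$$

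The first term is

$$A=\sum_{n\ge0}\left(\frac8{n+4}-\frac1{n+3}\right)r^n=\frac{8-r}{r^4}\left[\ln\frac1{1-r}-r-\frac{r^2}2\right]-\frac8{3r}.$$

Its coefficients are positive and decreasing. Hence $A\ge\frac53$, $A$ is increasing, and $(1-r)A$ is concave. Also $A(\frac34)=4.579\ldots>\frac92$.

**Spin two.** Since $P_2(2rx-1)=1-6rx(1-rx)$, Eqs. (3) and (8) give

$$\phi_2=\frac{10}3-\int_0^1w\,(y^2+6x)\frac{ry}{1+ry}\,dx .$$

The derivative is $-\int w(y^3+6xy)\beta^2dx$, which is non-positive for all $r>0$ by (R). Direct integration gives $\phi_2(1)=195\ln2-\frac{805}6=0.997\ldots$ and $\phi_2(\infty)=-10$. For $r<1$ we therefore have

$$0.99<\phi_2\le\tfrac{10}3\le2A,\qquad\text{and so}\qquad |B_2|\le A.\tag{A.1}$$

**Integration by parts.** Differentiating twice in $x$,

$$-f''=\frac{16}r(\alpha^2-\beta^2)+2w(\alpha^3-\beta^3).$$

Since $\alpha>\beta$, this is positive for $x\ge\frac18$. It is also positive for $x<\frac18$, because there $|w|\le1$, $\alpha\le\frac87$ and $2(\alpha^3-\beta^3)\le3\alpha(\alpha^2-\beta^2)$. In addition,

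$$-f''\le\frac{16}r\alpha^2+16x\alpha^3=\frac{16}r\alpha^3 .$$

Let $C=P_l''/P_l''(1)$ and $z_1=2r-1$. Legendre's equation implies

$$\frac{d^2}{dx^2}\left[\tfrac12x^2(1-rx)^2\,C(2rx-1)\right]=P_l(2rx-1).$$

We have $f(1)=0$ and $f'(1)=-7(2-r)/(1-r)^2$. Two integrations by parts give

$$B_l=a\,C(z_1)-\int C(2rx-1)\,d\nu,\qquad a=\tfrac72(2-r),\tag{A.2}$$

where

$$0\le d\nu=-\tfrac12f''x^2(1-rx)^2dx\le\frac{8x^2\,dx}{r(1-rx)}.\tag{A.3}$$

Setting $l=2$ shows that the total mass of $\nu$ is $b=a-B_2=a+A-\phi_2$.

**Odd $l\ge3$.** Suppose the maximum of $C$ on $[-1,z_1]$ is attained at $z_1$, as it always is for $l=3$. Then (A.2) and (A.1) give $B_l\ge C(z_1)B_2\ge-A$.

Otherwise $l\ge5$. Since $C(-1)=-1$, the maximum is attained at a critical point $z_0<z_1$, and so it is at most $\frac19$. The minimum of $C$ on $[z_0,1]$ is also a critical value, so $C(z_1)\ge-\frac19$. Hence $B_l\ge-(a+b)/9$, and

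$$9\phi_l\ge8A+\phi_2-2a\ge\tfrac{40}3+0.99-14>0 .$$

**Even $l\ge4$, with $r\le\frac34$.** The negative part of $w$ has integral $\frac1{16}$, and $D\le1+1/(1-r)$. Writing $f_-$ for the negative part of $f$, and using (10),

$$\int f_-\le\frac1{16}\left(\frac1{1-r}+1\right),\qquad \phi_0\le\frac3{1-r}+\frac13+\frac1{16}.$$

Since $-\frac12\le P_l\le1$, we have $B_l\ge-\frac12B_0-\frac32\int f_-$. With $B_0=\phi_0-A$, this gives

$$\tfrac23(1-r)\phi_l\ge(1-r)A-\tfrac{17}{16}-\tfrac7{36}(1-r).$$

The right side is concave in $r$. It is positive at $r=0$, and it exceeds $\frac98-\frac{10}9>0$ at $r=\frac34$. It is therefore positive throughout.

**Even $l\ge4$, with $r\ge\frac34$.** Let $b_-$ be the mass of $\nu$ in the region $2rx-1<0$. By (A.3),

$$b_-\le8r^{-4}\left(\ln2-\tfrac58\right)<1.8 .$$

The point $z=0$ is critical for $C$. Hence $C(z_1)\ge-\frac16$, and $C\le\mu=\max\{\frac16,C(z_1)\}$ on $[0,z_1]$. Using $C\le1$ for $z<0$, Eq. (A.2) gives

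$$\phi_l\ge(1-\mu)(A-b_-)+\mu\phi_2-a\,[\mu-C(z_1)].$$

If $\mu=C(z_1)$, this is non-negative. If $\mu=\frac16$, then $a\le\frac{35}8$ shows that it is at least $\frac56(4.5-1.8)-\frac{35}{24}>0$. ∎

## Appendix B. Higher Spins in $W^+W^+$ Scattering

Let $l\ge2$, $r\le\frac14$ and $Q(y)=P_l'(1-2ry)/P_l'(1)$. Legendre's equation gives

$$\int_0^yP_l(1-2ry')\,dy'=y(1-ry)\,Q(y).\tag{B.1}$$

The function $(1-y)/[(1-r)(1-ry)]$ vanishes at $y=1$ and has derivative $-(1-ry)^{-2}$. One integration by parts gives

$$\int_0^1\tilde j_l\,dy=r\int_0^1\frac{y\,(1+Q)}{1-ry}\,dy\ge0 .$$

For $j_l$, put $H=x/[(1-ry)(1+rx)]$. This function decreases in $y$ and vanishes at $y=1$. If $Q\ge-\delta$ with $\delta\ge0$, then (B.1) gives

$$\int_0^1HP_l\,dy=\int_0^1(-H')\,y(1-ry)Q\,dy\ge-\delta\int_0^1H(1-2ry)\,dy\ge-\delta I,$$

where

$$I=\int_0^1\frac{y\,dy}{1+ry}\ge4-16\ln\frac54>0.429 .$$

Therefore

$$\frac1r\int_0^1j_l\,dy\ge(1-\delta)I-(-1)^l\int_0^1\frac{2xy\,dy}{1-r^2y^2}.$$

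For odd $l$, take $\delta=1$; the right side is then positive.

For even $l$, the polynomial $P_l'/P_l'(1)$ vanishes at $z=0$. Its negative values on $[0,1]$ are therefore bounded by its critical values, and we may take $\delta=0.19$. The last integral is at most $\frac13+\frac{r^2}{10(1-r^2)}\le0.34$. Since $0.81\times0.429>0.34$, the right side is again positive. ∎
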